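\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\SetKw{Pass}{PASS}
\SetKw{Fail}{FAIL}

\def\dm{d_{\text{min}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Approximating Min-Diameter in DAGs with Two Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{min-diameter} of a directed acyclic graph (DAG) is the largest distance from a vertex to a later vertex in topological order. Berger, Kaufmann and Vassilevska Williams [ESA 2023] proved that for unweighted DAGs with $n$ vertices and $m$ edges, it can be approximated within a factor of $\frac32$ in $O(m^{1.426}n^{0.288})$ time, and in $O(m^{0.713}n)$ time if an additive error of $\frac12$ is also allowed.

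We give a short, self-contained proof of both statements using a single deterministic algorithm. To test a guess for the min-diameter, it sweeps the topological order once in each direction and then scans a list. It needs no matrix multiplication, recursion or hitting set lemma. The runtimes improve to $O(mn^{2/3}\log n)$ and $O(m^{2/3}n\log n)$ respectively, and the first of these extends to weighted DAGs.
\end{abstract}

\section{Introduction}

For vertices $u,v$ of a directed graph, the \textit{min-distance} $\dm(u,v)$ is the smaller of $d(u,v)$ and $d(v,u)$. The largest min-distance in the graph is its \textit{min-diameter}. These notions, due to Abboud, Vassilevska Williams and Wang \cite{avw}, are well suited to DAGs, whose ordinary diameter is infinite as soon as there are two vertices.

A breadth-first search (BFS) from each vertex finds the min-diameter of an unweighted graph in $O(mn)$ time. The Strong Exponential Time Hypothesis (SETH) rules out an exact algorithm with a \textit{truly subquadratic} runtime $O(m^{2-\varepsilon})$ \cite{avw}, so research has turned to approximation. The usual diameter algorithms do not carry over, because $\dm$ violates the triangle inequality. For general directed graphs, a sequence of papers \cite{d19,cz22,kir26} has led to a $3$-approximation in near-linear time.

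\subsubsection*{Min-Diameter in DAGs}

In DAGs, a $2$-approximation takes near-linear time, while under SETH no constant factor below $\frac32$ is possible in truly subquadratic time \cite{avw}. Dalirrooyfard and Kaufmann \cite{dk} reached the factor $\frac32$, with an additive error, in $O(n^{2.35})$ time. The sparse case was settled by the main theorem of Berger, Kaufmann and Vassilevska Williams \cite[Theorem 1]{bkv}: unweighted DAGs admit a $(\frac32,\frac12)$-approximation in $O(m^{0.713}n)$ time and a $\frac32$-approximation in $O(m^{1.426}n^{0.288})$ time. We reprove that theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Given an unweighted DAG with $n$ vertices and $m$ edges, one can deterministically compute a $(\frac32,\frac12)$-approximation of its min-diameter in $O(m^{2/3}n\log n)$ time, and a $\frac32$-approximation in $O(mn^{2/3}\log n)$ time.
\end{theorem}

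Here a $(c,a)$-approximation of $\Delta$ is a number in $[\Delta,c\Delta+a]$, and a $c$-approximation is the case $a=0$. As in \cite{bkv}, we assume $m\ge n-1$, since otherwise the min-diameter is infinite. Then $m^{0.713}n=\Omega(m^{2/3}n\cdot n^{0.04})$ and $m^{1.426}n^{0.288}=\Omega(mn^{0.714})$, so Theorem \ref{thm:main} implies both of the earlier bounds.

The proof in \cite{bkv} is the only earlier one we know. It builds a hitting set for truncated neighborhoods, halves the graph recursively, and cuts each half into blocks. It then grows an interval outward from the middle, alternating a directional test with a sparse rectangular matrix product on a pair of blocks. To remove the additive error, it repeats the construction on a subdivided graph.

We keep the starting point of \cite{dk,bkv}, which adapts the method of Aingworth et al.\ \cite{acim}. One runs BFS from a few \textit{centers}, cuts each neighborhood off at its first center in topological order, and certifies the remaining pairs by intersecting neighborhoods. The difference is in what is kept small. Those papers bound the number of vertices in each neighborhood, whereas we bound the number of neighborhoods containing each vertex. A greedy sweep achieves this, and afterwards all intersecting pairs can simply be listed. None of the other steps above is then needed.

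Bounding these inverse neighborhoods, or \textit{clusters}, is an idea of Thorup and Zwick \cite{tz}. Backurs et al.\ \cite{backurs} listed the pairs within clusters to approximate undirected diameter. Kirkpatrick, Roditty, Qi and Vassilevska Williams \cite{krqv} constructed small clusters deterministically and used them to simplify the $\frac32$-approximation of Chechik et al.\ \cite{chechik} for ordinary diameter. As in those two papers, we avoid additive error by extending neighborhoods across an edge. The greedy step of searching from a vertex with a large in-neighborhood and then discarding that neighborhood appears in work on meet-diameter \cite{kktv}. Our contribution is to take such steps in topological order. This yields clusters cut off by \textit{position} rather than by distance, which is what min-diameter requires: a center helps a pair of vertices only if it lies between them.

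With minor changes, the argument also handles edge weights.

\begin{theorem}\label{thm:weighted}
In DAGs with positive integer edge weights polynomial in $n$, a $\frac32$-approximation of the min-diameter can be computed deterministically in $O(mn^{2/3}\log n)$ time.
\end{theorem}

\subsection{Preliminaries}

We work on a word RAM with $O(\log n)$-bit words. The DAG $G=(V,E)$ has $n\ge2$ vertices and is unweighted until Section \ref{sec:weighted}. After a topological sort, $V=\{1,\dots,n\}$ and each edge $(u,v)$ has $u<v$. Thus $\dm(u,v)=d(u,v)$ whenever $u\le v$, and the min-diameter is
\[
\Delta=\max_{u<v}d(u,v).
\]
If some $(v,v+1)$ is not an edge, we report $\Delta=\infty$. From now on all these edges are present, so $1\le\Delta\le n-1$.

The \textit{min-eccentricity} $\epsilon(s)=\max_v\dm(s,v)$ is found in $O(m)$ time by one BFS into $s$ and one out of $s$. We write $d(u,S)=\min_{s\in S}d(u,s)$, with the conventions $\min\varnothing=\infty$ and $\max\varnothing=-\infty$.

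\subsection{Techniques}

Our one tool is the following lemma. In it, $f(u)$ is the first center within distance $r$ of $u$. The cluster $L(x)$ consists of the vertices whose radius-$r$ out-neighborhood contains $x$ before it contains a center.

\begin{lemma}\label{lem:sweep}
Given integers $r\ge0$ and $1\le k\le n$, in $O(mn/k+nk^2)$ time one can find a set $S$ of at most $2n/k$ centers, together with all the values and sets
\[
f(u)=\min\{s\in S : d(u,s)\le r\},\qquad L(x)=\{u : d(u,x)\le r \text{ and } x<f(u)\},
\]
such that $|L(x)|\le k$ for every $x\in V$.
\end{lemma}

Algorithm \ref{alg:sweep} moves from left to right and makes a vertex a center whenever its cluster would be too large. The extra test on $|P|$ serves only to make the clusters cheap to compute in dense graphs.

\begin{algorithm}[ht]
\KwIn{DAG $G$, radius $r$, size bound $k$.}
\KwOut{The centers $S$ and clusters $L(x)$ of Lemma \ref{lem:sweep}.}
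Set $S=\varnothing$, and set $\delta(u)=\infty$ for all $u$\tcp*{always $\delta(u)=d(u,S)$}
\For{$x=1,\dots,n$}{
  Let $P=\{y : (y,x)\in E \text{ and } \delta(y)>1\}$\;
  If $|P|\le k$, compute $C=\{u : d(u,x)\le r<\delta(u)\}$\label{line:C}\;
  \eIf{$|P|\le k$ and $|C|\le k$}{
    Set $L(x)=C$\;
  }{
    Set $L(x)=\varnothing$, add $x$ to $S$, and update $\delta$ by a BFS into $x$\;
  }
}
\caption{Sweep}\label{alg:sweep}
\end{algorithm}

\begin{proof}
Let $f$ be defined by the final set $S$. At the start of iteration $x$, exactly the centers less than $x$ have been chosen, so
\begin{equation}\label{eq:alive}
\delta(u)>r \iff f(u)\ge x.
\end{equation}
If $x$ does not become a center, then $f(u)\ne x$ for all $u$, so $C$ is the cluster of $x$, and it has size at most $k$. If $x$ becomes a center, then $d(u,x)\le r$ implies $f(u)\le x$, so its cluster is empty. In both cases $L(x)$ is set correctly.

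Each new center either lowers more than $k$ values of $\delta$ from above $1$ to at most $1$ (those in $P$), or lowers more than $k$ values from above $r$ to at most $r$ (those in $C$). Since $\delta$ never increases, each case occurs at most $n/k$ times. Hence $|S|\le 2n/k$. The searches into the centers take $O(mn/k)$ time and also give $f$. Forming all the sets $P$ takes $O(m)$ time.

It remains to carry out line \ref{line:C} in $O(k^2)$ time. With each member $u$ of a cluster $L(y)$ we store $d(u,y)$. We have $x\in C$, because $x$ cannot reach an earlier center. Take any other $u\in C$, and let $y$ precede $x$ on a shortest path from $u$. Then $d(u,y)\le r-1$, and
\[
r<\delta(u)\le d(u,y)+\delta(y)\le r-1+\delta(y),
\]
so $y\in P$. Also $f(u)\ge x>y$ by \eqref{eq:alive}, so $u\in L(y)$. We may therefore scan the clusters $L(y)$ for $y\in P$ and keep the entries with $d(u,y)<r<\delta(u)$. Every kept vertex lies in $C$, every $u\in C\setminus\{x\}$ is kept, and $d(u,x)$ is the least value of $d(u,y)+1$ among the kept entries for $u$. There are at most $k^2$ entries, and duplicates are merged using a reusable array indexed by $V$.
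\end{proof}

\section{Min-diameter approximation}

Section \ref{sec:unweighted} proves Theorem \ref{thm:main}. Section \ref{sec:weighted} gives the changes needed for Theorem \ref{thm:weighted}.

\subsection{Both approximations in unweighted DAGs}\label{sec:unweighted}

Fix $h=0$ for the $(\frac32,\frac12)$-approximation, or $h=1$ for the $\frac32$-approximation. A \textit{link} is a pair $(x,y)$ with $d(x,y)=h$. So the set $F$ of links consists of the $n$ pairs $(x,x)$ when $h=0$, and of the $m$ edges when $h=1$. For an integer guess $D\ge1$, put $r=r(D)=\lceil (D-h)/2\rceil$. Since $(D-h)/2\le r\le D-h$, we have
\begin{equation}\label{eq:r}
D\le 2r+h\le D+r.
\end{equation}

Apply Lemma \ref{lem:sweep} to $G$ to obtain $S$, $f$ and $L$. Apply it again with the edges and the order reversed. This gives a set $T$ of at most $2n/k$ centers, along with
\[
g(v)=\max\{t\in T : d(t,v)\le r\},\qquad R(y)=\{v : d(y,v)\le r \text{ and } g(v)<y\},
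\]
where $|R(y)|\le k$ for all $y$. Call a pair $(u,v)$ \textit{open} if
\[
g(v)<u<v<f(u).
\]
Algorithm \ref{alg:test} handles the open pairs through links and all other pairs through centers.

\begin{algorithm}[ht]
\KwIn{DAG $G$, guess $D\ge 1$, parameters $h\in\{0,1\}$ and $1\le k\le n$.}
\KwOut{\Pass, which certifies $\Delta\le D+r$, or \Fail, which certifies $\Delta>D$.}
Run the two sweeps with radius $r=r(D)$, obtaining $S,f,L$ and $T,g,R$\;
If some $s\in S\cup T$ has $\epsilon(s)>D$, then \Fail\label{line:centers}\;
Start with an empty list $M(v)$ for each $v\in V$\;
For every link $(x,y)$, every $u\in L(x)$ and every $v\in R(y)$, append $u$ to $M(v)$\label{line:list}\;
If some open pair $(u,v)$ has $u\notin M(v)$, then \Fail; otherwise \Pass\label{line:scan}\;
\caption{Min-diameter tester}\label{alg:test}
\end{algorithm}

\begin{lemma}\label{lem:test}
The answer of Algorithm \ref{alg:test} is correct, and it is found in $O(mn/k+|F|k^2)$ time.
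\end{lemma}

\begin{proof}
For correctness, we claim that every open pair $(u,v)$ satisfies
\begin{equation}\label{eq:open}
u\in M(v)\iff d(u,v)\le 2r+h.
\end{equation}
The forward direction is the triangle inequality for $d$. Conversely, a shortest $u\to v$ path has at least one edge, so if its length is at most $2r+h$, it contains a link $(x,y)$ with $d(u,x)\le r$ and $d(y,v)\le r$. As the pair is open, $x\le v<f(u)$ and $g(v)<u\le y$. Hence $u\in L(x)$ and $v\in R(y)$, which proves the claim.

A failure in line \ref{line:centers} exhibits a min-distance greater than $D$. By \eqref{eq:open} and \eqref{eq:r}, so does a failure in line \ref{line:scan}. Now suppose the algorithm passes, and let $u<v$. There are three cases.
\begin{itemize}
\item If $s=f(u)\le v$, then $d(u,v)\le d(u,s)+d(s,v)\le r+\epsilon(s)\le D+r$.
\item If $t=g(v)\ge u$, then $d(u,v)\le d(u,t)+d(t,v)\le \epsilon(t)+r\le D+r$.
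\item Otherwise $(u,v)$ is open, so $u\in M(v)$ and $d(u,v)\le 2r+h\le D+r$.
\end{itemize}
Therefore $\Delta\le D+r$.

We turn to the runtime. The sweeps and line \ref{line:centers} take $O(mn/k+nk^2)$ time. Line \ref{line:list} takes $O(|F|k^2)$ time, and the lists $M(v)$ have total length at most $|F|k^2$.

For line \ref{line:scan}, process $v=1,\dots,n$ while keeping earlier vertices in a linked list $A$, in decreasing order. At step $v$, mark the members of $M(v)$. Then walk along $A$ for as long as the current vertex $u$ exceeds $g(v)$. If $f(u)\le v$, delete $u$, since it forms no open pair with $v$ or any later vertex. Otherwise $(u,v)$ is open, and we fail at once unless $u$ is marked. Finally, clear the marks and put $v$ at the front of $A$. Unless it fails first, this procedure examines every open pair. Apart from the last visit in each walk, every visit either deletes a vertex for good or meets a new member of $M(v)$. So it takes $O(n+|F|k^2)$ time. Since $|F|\ge n-1$, the stated bound follows.
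\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We binary search, maintaining integers $a<b$ with $a<\Delta\le b+r(b)$, starting from $a=0$ and $b=n-1$. While $b>a+1$, run Algorithm \ref{alg:test} with $D=\lfloor(a+b)/2\rfloor$. Set $a=D$ if it fails and $b=D$ if it passes. After $O(\log n)$ tests we have $b=a+1\le\Delta$, and we output $b+r(b)$. This satisfies
\[
\Delta\le b+r(b)\le\Delta+r(\Delta)\le\tfrac32\Delta+\tfrac{1-h}{2}.
\]
For $h=0$, take $k=\lceil m^{1/3}\rceil$, so that a test costs $O(mn/k+nk^2)=O(m^{2/3}n)$. For $h=1$, take $k=\lceil n^{1/3}\rceil$, so that a test costs $O(mn/k+mk^2)=O(mn^{2/3})$.
\end{proof}

\subsection{A $\frac32$-approximation in weighted DAGs}\label{sec:weighted}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $w$ be the weight function and $W$ its maximum. Use the algorithm above with $F=E$, $r=\lfloor D/2\rfloor$ and $k=\lceil n^{1/3}\rceil$. Replace each BFS by relaxing the edges in topological order (or its reverse), which again takes $O(m)$ time. Two other changes are needed.

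First, in Algorithm \ref{alg:sweep}, let $P$ contain all in-neighbors of $x$, and drop the tests on $|P|$. By \eqref{eq:alive}, each $u\in C\setminus\{x\}$ still lies in $L(y)$, where $y$ precedes $x$ on a shortest path from $u$. So $C$ and its distances are found by scanning the clusters of the in-neighbors $y$ and keeping the entries with $d(u,y)+w(y,x)\le r<\delta(u)$. The sweep now chooses at most $n/k$ centers and takes $O(mn/k+mk)$ time.

Second, in line \ref{line:list} of Algorithm \ref{alg:test}, append $u$ only if the stored distances satisfy $d(u,x)+w(x,y)+d(y,v)\le D$. We claim that an open pair $(u,v)$ then has $u\in M(v)$ if and only if $d(u,v)\le D$. The forward direction is immediate. For the converse, take a shortest $u\to v$ path. Let $x$ be its last vertex other than $v$ with $d(u,x)\le r$, and let $y$ be the next vertex. Either $y=v$, or $d(u,y)\ge r+1$ and so $d(y,v)\le D-r-1\le r$. As before, openness gives $u\in L(x)$ and $v\in R(y)$, so $u$ is appended to $M(v)$.

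With this claim in place of \eqref{eq:open}, the proof of Lemma \ref{lem:test} shows that in $O(mn^{2/3})$ time the tester certifies $\Delta>D$ or $\Delta\le D+\lfloor D/2\rfloor$. The binary search starts from $b=(n-1)W$ and makes $O(\log n)$ tests.
\end{proof}

\begin{thebibliography}{99}

\bibitem{avw}
A.~Abboud, V.~Vassilevska Williams and J.~Wang.
Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs.
In \textit{SODA}, 2016. arXiv:1506.01799.

\bibitem{acim}
D.~Aingworth, C.~Chekuri, P.~Indyk and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
\textit{SIAM J. Comput.}, 28(4), 1999.

\bibitem{backurs}
A.~Backurs, L.~Roditty, G.~Segal, V.~Vassilevska Williams and N.~Wein.
Towards tight approximation bounds for graph diameter and eccentricities.
In \textit{STOC}, 2018. arXiv:1808.08494.

\bibitem{bkv}
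A.~Berger, J.~Kaufmann and V.~Vassilevska Williams.
Approximating min-diameter: standard and bichromatic.
In \textit{ESA}, 2023. arXiv:2308.08674.

\bibitem{chechik}
S.~Chechik, D.~Larkin, L.~Roditty, G.~Schoenebeck, R.~Tarjan and V.~Vassilevska Williams.
Better approximation algorithms for the graph diameter.
In \textit{SODA}, 2014.

\bibitem{cz22}
S.~Chechik and T.~Zhang.
Constant approximation of min-distances in near-linear time.
In \textit{FOCS}, 2022.

\bibitem{dk}
M.~Dalirrooyfard and J.~Kaufmann.
Approximation algorithms for min-distance problems in DAGs.
In \textit{ICALP}, 2021. Corrected version: arXiv:2106.02120.

\bibitem{d19}
M.~Dalirrooyfard, V.~Vassilevska Williams, N.~Vyas, N.~Wein, Y.~Xu and Y.~Yu.
Approximation algorithms for min-distance problems.
In \textit{ICALP}, 2019. arXiv:1904.11606.

\bibitem{kir26}
Y.~Kirkpatrick.
Improved approximation of min-distances in near-linear time.
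arXiv:2607.09588, 2026.

\bibitem{kktv}
Y.~Kirkpatrick, J.~Kuszmaul, M.~Temirzinova and V.~Vassilevska Williams.
When shall we $k$ meet again? Tight algorithms for diameter and radius under the meet distance.
arXiv:2609.22569, 2026.

\bibitem{krqv}
Y.~Kirkpatrick, L.~Roditty, R.~Qi and V.~Vassilevska Williams.
New diameter approximations via distance oracle techniques.
arXiv:2604.27142, 2026.

\bibitem{tz}
M.~Thorup and U.~Zwick.
Compact routing schemes.
In \textit{SPAA}, 2001.

\end{thebibliography}

\end{document}
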